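# Closed $(2,3,5)$ Manifolds with Noncompact Automorphism Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, up to finite covers, the nonflat $(2,3,5)$ distributions on closed manifolds that admit a noncompact group of volume-preserving automorphisms fall into two explicit families, both of which occur. We also prove the Lichnerowicz conjecture for all $(2,3,5)$ distributions whose Cartan quartic is not everywhere null.

## 1 Introduction

A $(2,3,5)$ distribution is a $2$-plane field $\mathbf D$ on a $5$-manifold $M$ with $[\mathbf D,[\mathbf D,\mathbf D]]=TM$. Cartan [7] found its fundamental invariant, a binary quartic $A\in\Gamma(S^4\mathbf D^*)$, and began the search for the most symmetric examples. The local models that are homogeneous with isotropy are now known. The complex list was completed by Doubrov and Govorov [10] and the real list by Willse [26], and The [25] rederived both from the Cartan connection. Much less is known about closed manifolds; see [9] for the existence problem.

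In this article we study the global counterpart of that classification. The group $\operatorname{Aut}(M,\mathbf D)$ is a Lie group, and we ask when it can be noncompact for $M$ closed. D'Ambra and Gromov [8] proposed that rigid structures with this property should be classifiable. The question has two parts.

- The group is *essential* if it preserves no smooth volume density. The Lichnerowicz conjecture, in the form given to it for parabolic geometries [1], predicts that the structure is then flat. It holds in real rank one [13, 14, 22] and fails for some geometries of higher rank [15]. For $(2,3,5)$ distributions the rank is two.
- If a volume is preserved, one expects curved examples and wants a list. The closest results concern dimension $3$: Lorentz metrics [16] and path structures with an invariant contact form [12].

Our method starts from Zeghib's approximately stable bundles [27]. A divergent sequence of volume-preserving automorphisms contracts a line in $\mathbf D$ at each point. The key observation is that these lines are *parallel* for the connection that the volume determines: the ratio of the singular values on $\mathbf D$ is the square of the largest expansion on $TM$. There are at most two such line fields. Two of them force local homogeneity, and one forces a Monge normal form. Neither analyticity nor constancy of the Petrov type is needed.

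We call $\mathbf D$ *nonflat* if $A\not\equiv0$. The models in the following statement are described in Section 3.

**Theorem A.** *Let $\mathbf D$ be a smooth nonflat $(2,3,5)$ distribution on a closed connected manifold $M$. Suppose that the group of automorphisms preserving some smooth volume density is noncompact. Then a cover of $(M,\mathbf D)$ of degree at most $4$ is of one of the following types.*

**(H)** *A quotient $\Gamma\backslash(\widetilde{\mathrm{SL}}_2(\mathbb R)\times\mathbb R^2)$ of the homogeneous model $\mathbf{D.6}^1_\infty$, where $\Gamma$ meets $\mathbb R^2$ in a lattice. It is a $2$-torus bundle over a closed anti-de Sitter $3$-manifold.*

**(U)** *A quotient $\Gamma\backslash\mathbb R^5$ of the distribution of the Monge equation*
$$z'=(y'')^2+r(x)\,(y')^2,\qquad r(x+1)=r(x),\quad r\not\equiv0 .$$
*Here $\Gamma$ is generated by a lattice in a group $N_0\cong\mathrm{Heis}_3\times\mathbb R$ of symmetries fixing $x$, and by one symmetry covering $x\mapsto x+1$. It is a nilmanifold bundle over the circle.*

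*Both families contain nonflat distributions with noncompact volume-preserving automorphism group. Such a group occurs in type* (U) *for every $r$ whose Hill discriminant is an integer other than $2$.*

In particular the universal cover of $M$ is $\mathbb R^5$. The hypothesis on the volume is automatic unless $A$ is very degenerate. Call a binary quartic *null* if it is zero or has a root of multiplicity at least $3$.

**Theorem B.** *Let $\mathbf D$ be a smooth $(2,3,5)$ distribution on a closed connected manifold, and suppose that $A$ is not null at some point. Then $\operatorname{Aut}(M,\mathbf D)$ preserves a smooth volume density, and it is compact unless $(M,\mathbf D)$ is finitely covered by a distribution of type* (H).

We do not settle the Lichnerowicz conjecture when $A$ is null everywhere, and we do not classify the flat examples.

Section 2 collects background and Section 3 constructs the examples. Section 4 produces the parallel line fields. Sections 5 and 6 treat the two resulting cases and so prove Theorem A. Section 7 proves Theorem B.

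## 2 The geometry of $(2,3,5)$ distributions

### 2.1 Symmetries and homogeneous models

A $(2,3,5)$ distribution determines a Cartan bundle $\mathcal G\to M$ with an absolute parallelism [6, Section 4.3.2]. Hence $\operatorname{Aut}(M,\mathbf D)$ acts freely and properly on $\mathcal G$ [20, Theorem I.3.2]. Local infinitesimal symmetries are the projections to $TM$ of the parallel sections of a linear connection on a natural vector bundle over $M$ [4].

We use the following part of the classification [26, Theorem A]. A locally homogeneous real distribution with nontrivial isotropy and Petrov type D (two double roots) has a $6$-dimensional symmetry algebra $\mathfrak h$.

- For the real forms of $\mathbf{D.6}_\lambda$ and $\mathbf{D.6}_*$, the algebra $\mathfrak h$ is perfect.
- The other models are the three real forms of $\mathbf{D.6}_\infty$. Their algebras are unimodular, and only for $\mathbf{D.6}^1_\infty$ does the isotropy act with real eigenvalues.

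### 2.2 Volumes

Let $M$ be oriented and let $\mu$ be a volume form. Since $\Lambda^5TM\cong(\Lambda^2\mathbf D)^{\otimes5}$, the form $\mu$ determines an area form on $\mathbf D$. Let $\mathcal E$ be the $\mathrm{SL}_2(\mathbb R)$-bundle of unimodular frames $(X_1,X_2)$ of $\mathbf D$.

The exact Weyl structure of $\mu$ ([6, Section 5.1], [5]) provides an equivariant embedding $\mathcal E\to\mathcal G$ and a principal connection $\nabla$ on $\mathcal E$. It also extends each frame to a basis of $TM$ with
$$X_3\equiv[X_1,X_2]\bmod\mathbf D,\qquad X_4\equiv[X_1,X_3],\quad X_5\equiv[X_2,X_3]\bmod[\mathbf D,\mathbf D].$$
The group $\mathrm{SL}_2(\mathbb R)$ fixes $X_3$ and acts on $(X_4,X_5)$ as on $(X_1,X_2)$. All of these data are natural, so the group $G$ of automorphisms of $(\mathbf D,\mu)$ preserves them and acts properly on $\mathcal E$.

Let $h=\operatorname{diag}(1,-1)$, and let $e\in\mathfrak{sl}_2$ satisfy $eX_1=X_2$ and $eX_2=0$. *Weights* are eigenvalues of $h$, so $X_1,\dots,X_5$ have weights $1,-1,0,1,-1$. We write $\hat X_i$ for the standard horizontal fields on $\mathcal E$ and $\hat h,\hat e$ for the fundamental vertical fields.

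An *invariant tensor* is a $G$-invariant equivariant smooth function $T\colon\mathcal E\to V$, where $V$ is a finite-dimensional module. Examples are $A$, the torsion and curvature of $\nabla$, and all of their covariant derivatives.

### 2.3 Recurrence

**Lemma 2.1.** *Let $H$ be an open subgroup of a real algebraic group, and let $\mathcal P$ be a principal $H$-bundle. Let a noncompact Lie group $G$ act on $\mathcal P$ by bundle automorphisms, properly, and preserving a finite smooth volume on the base. Let $T$ be a $G$-invariant equivariant continuous map from $\mathcal P$ to an algebraic module. Then for every $u$ over almost every point, there are $f_n\to\infty$ in $G$, $u_n\to u$, and $s_n\to\infty$ in the stabilizer of $T(u)$, with $f_n(u)=u_ns_n$.*

*Proof.* Let $O$ be open in the base and let $C\subset G$ be compact. The set of points of $O$ that return to $O$ only under elements of $C$ has infinitely many disjoint translates, so it is a null set. Thus for almost every $m$ there are $f_n\to\infty$ with $f_n(m)\to m$.

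Write $f_n(u)=u_n'p_n$ with $u_n'\to u$. By properness $p_n\to\infty$, and $p_n\cdot T(u)=T(u_n')\to T(u)$. Orbits of algebraic actions are locally closed, so $p_n=b_ns_n$ with $b_n\to1$ and $s_n$ fixing $T(u)$. Put $u_n=u_n'b_n$. ∎

## 3 The models

### 3.1 Type (H)

Let $S=\widetilde{\mathrm{SL}}_2(\mathbb R)$, with standard left-invariant fields $\mathbf X,\mathbf Y,\mathbf H$, and let $\mathbf V_1,\mathbf V_2$ be the coordinate fields of $\mathbb R^2$. The model $\mathbf{D.6}^1_\infty$ is
$$\mathbf D=\operatorname{span}\{\mathbf X+\mathbf V_1,\ \mathbf Y+\mathbf V_2\}\quad\text{on } S\times\mathbb R^2 .$$
Put $a_t=\exp t\mathbf H$, $d_t=\operatorname{diag}(e^{2t},e^{-2t})$ and $\mathrm{Sol}=\mathbb R\ltimes_d\mathbb R^2$. The group $S\times\mathrm{Sol}$ preserves $\mathbf D$ and a volume form. It acts by
$$(g,t,v)\cdot(k,w)=(g\,k\,a_{-t},\ d_tw+v).\tag{3.1}$$
In type (H), $\Gamma$ is a subgroup of $S\times\mathrm{Sol}$.

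**Example 3.1.** Let $\Gamma_1<S$ be a cocompact lattice, and let $\Lambda<\mathbb R^2$ be a lattice preserved by some $d_t$ with $t\ne0$. The element $(1,t,0)$ descends to an automorphism of $(\Gamma_1\backslash S)\times(\mathbb R^2/\Lambda)$. The derivatives of its powers are unbounded, so the automorphism group is noncompact.

### 3.2 Type (U)

For functions $r,s$ on an interval $I$, let $\mathbf D_{r,s}$ be the distribution on $I\times\mathbb R^4$ spanned by
$$\partial_q\quad\text{and}\quad D_x=\partial_x+p\,\partial_y+q\,\partial_p+\big(q^2+r(x)p^2+s(x)y^2\big)\partial_z .$$
This family and its Heisenberg symmetry are classical; see [7, 11, 19]. The distribution $\mathbf D_{0,0}$ is flat. For a constant $r\neq0$, the distribution $\mathbf D_{r,0}$ is one of the nonflat models $\mathbf{N.7}_0^{\leftarrow}$, $\mathbf{N.7}_0^{\rightarrow}$ of [26].

Let $\mathfrak v$ be the solution space of $v''''-(rv')'+sv=0$, and put $\kappa(v)=rv'-v'''$. The quantity
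$$\omega(v,w)=v''w'-w''v'+\kappa(v)w-\kappa(w)v$$
is constant in $x$ and defines a symplectic form on $\mathfrak v$. For $v\in\mathfrak v$ and $c\in\mathbb R$, the map
$$T_{v,c}(x,y,p,q,z)=\big(x,\ y+v,\ p+v',\ q+v'',\ z+c+v''(2p+v')+\kappa(v)(2y+v)\big)$$
preserves $\mathbf D_{r,s}$ and the coordinate volume. We have $T_{v,c}T_{w,d}=T_{v+w,\,c+d+\omega(v,w)}$, so these maps form a $5$-dimensional Heisenberg group $N$.

For $\lambda>0$, the volume-preserving map
$$(x,y,p,q,z)\mapsto(\lambda x+b,\ \lambda y,\ p,\ q/\lambda,\ z/\lambda)\tag{3.2}$$
carries $\mathbf D_{r,s}$ to another member of the family, transporting $r\,dx^2$ and $s\,dx^4$.

If $s=0$, each $\kappa(v)$ is constant. We then put $N_0=\{T_{v,c}:\kappa(v)=0\}\cong\mathrm{Heis}_3\times\mathbb R$. This group acts simply transitively on each level set of $x$.

**Proposition 3.2.** *Let $r$ be $1$-periodic, and suppose that the monodromy of $u''=ru$ has integer trace other than $2$. Then $\mathbf D_{r,0}$ has a closed quotient of type* (U) *with a volume-preserving automorphism no nontrivial power of which is homotopic to the identity.*

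*Proof.* Let $\tau$ be the shift $x\mapsto x+1$. Differentiation identifies $\ker\kappa$ modulo constants with the solution space of $u''=ru$, on which $\tau$ does not have eigenvalue $1$. So $\ker\kappa=\mathbb R\oplus\mathfrak v_1$, where $\mathfrak v_1$ is a $\tau$-invariant symplectic plane. The plane $\mathfrak v_1^\perp$ is spanned by $1$ and a solution $v_1$ with $\kappa(v_1)=1$, and $v_1(x+1)-v_1(x)$ is a constant $\delta$.

Put $t=\delta$ if $\delta\ne0$, and $t=1$ otherwise. Since the trace is an integer, $\mathfrak v_1$ contains a $\tau$-invariant lattice $\Lambda_1$. Scale it so that $\omega(\Lambda_1,\Lambda_1)\subset t\mathbb Z$. Then
$$\Gamma_0=\{T_{v,c}:v\in t\mathbb Z\oplus\Lambda_1,\ c\in t\mathbb Z\}$$
is a lattice in $N_0$, and $\Gamma=\Gamma_0\rtimes\langle\tau\rangle$ acts freely, properly and cocompactly on $\mathbb R^5$.

The map $f=T_{v_1,0}$ normalizes $\Gamma$, because
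$$fT_{v,c}f^{-1}=T_{v,\,c+2\omega(v_1,v)},\qquad f\tau f^{-1}\tau^{-1}=T_{\delta,\delta}.$$
Conjugation by $f^n$ sends the central element $T_{t,0}\in\Gamma$ to $T_{t,2nt}$. So it is not inner for $n\neq0$. ∎

**Example 3.3.** The constants $r=-\pi^2$ and $r=c^2$ with $2\cosh c=3$ give locally homogeneous examples. Now let $\chi\ge0$ be periodic, equal to $0$ on one interval and to $1$ on another. As $c$ runs over $[0,\infty)$, the trace for $r=c\chi$ runs from $2$ to $\infty$, so it takes the value $3$. The resulting example is flat on one open set and nonflat on another.

This proves the existence statements in Theorem A.

## 4 Stable line fields

In Sections 4–6 we assume the hypotheses of Theorem A. We pass to the orientation cover if necessary, so that the noncompact group $G$ preserves a volume form $\mu$.

Fix a Euclidean metric $g$ on $\mathbf D$ that induces the given area form. Extend it to a background metric on $M$ using $TM\cong\mathbf D\oplus\mathbb R\oplus\mathbf D$. For $f\in G$, let $\rho_f\ge1$ and $\rho_f^{-1}$ be the singular values of $Tf|_{\mathbf D}$. Then $\|Tf\|=\rho_f$ on all of $TM$. Since $G$ acts properly on $\mathcal E$ and $M$ is compact, $\min_M\rho_f\to\infty$ as $f\to\infty$. For large $f$, let $L_f\subset\mathbf D$ be the most contracted line field.

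**Proposition 4.1.** *If $f_n\to\infty$, then a subsequence of $L_{f_n}$ converges uniformly to a $\nabla$-parallel line field.*

*Proof.* Write $\rho=\rho_f$. Let $\xi,\eta$ be local orthonormal sections of $\mathbf D$ that diagonalize $f^*g$, with $\xi\in L_f$, and let $v$ be a unit tangent vector. Since $f$ preserves $\nabla$,
$$(\nabla_vf^*g)(\xi,\eta)=(\nabla_{Tf\,v}\,g)(Tf\,\xi,Tf\,\eta)=O(\rho\cdot\rho^{-1}\cdot\rho)=O(\rho).$$
Differentiating $f^*g(\xi,\eta)=0$ and $g(\xi,\eta)=0$ gives
$$\rho^2g(\nabla_v\xi,\eta)+\rho^{-2}g(\xi,\nabla_v\eta)=O(\rho),\qquad g(\nabla_v\xi,\eta)+g(\xi,\nabla_v\eta)=O(1).$$
Hence $g(\nabla_v\xi,\eta)=O(\rho^{-1})$, with a constant independent of $f$. So $\nabla L_{f_n}\to0$ uniformly, and the Arzelà–Ascoli theorem gives the claim. ∎

We call these limits *stable line fields*. They are smooth, and $G$ permutes them. Two distinct stable line fields are everywhere transverse. If $L=\lim L_{f_n}$ and vectors $v_n\to v$ in $\mathbf D$ have bounded images $Tf_n\,v_n$, then $v\in L$.

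**Lemma 4.2.** *Let $L$ be stable, let $T$ be an invariant tensor, and let $u$ be a frame with $X_2\in L$. Then $T(u)$ has no component of positive weight.*

*Proof.* Let $L=\lim L_{f_n}$, and choose orthonormal frames $u_n\to u_\infty$ over the given point with $X_2\in L_{f_n}$. Then $f_n(u_n)=u_n'\operatorname{diag}(\rho_n,\rho_n^{-1})$ with $u_n'$ orthonormal. The weight-$k$ part of $T(u_n)$ is $\rho_n^{-k}$ times that of $T(u_n')$, which is bounded. This proves the claim for $u_\infty$. The stabilizer of the line $\mathbb RX_2$ preserves the sum of the nonpositive weight spaces, so the claim holds for $u$. ∎

Taking $T=A$ shows that a stable line is a root of multiplicity at least $2$ wherever $A\ne0$. As $\mathbf D$ is nonflat, there are either one or two stable line fields. After passing to a cover of degree at most $2$ and to a subgroup of finite index, we may assume that they are oriented and that $G$ preserves each of them with its orientation.

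## 5 The case of two stable line fields

### 5.1 The local model

The following lemma is also used in Section 7, so it does not assume compactness.

**Lemma 5.1.** *On a connected manifold with a volume form, let $\mathbf D=L_1\oplus L_2$ be a nonflat distribution split into oriented lines. Let $\mathcal P$ be the $\mathbb R_+$-bundle of positive unimodular frames adapted to the splitting, equipped with the diagonal part of $\nabla$. Suppose that the torsion, the curvature and all their covariant derivatives have only components of weight zero. Then the fields $\hat X_1,\dots,\hat X_5,\hat h$ on $\mathcal P$ span a Lie algebra $\mathfrak h$, and $\mathbf D$ is locally a homogeneous model of type* D *with symmetry algebra $\mathfrak h$ and isotropy $\mathbb R\hat h$.*

*Proof.* A nonzero structure function of this frame has weight zero, so it is killed by $\hat h$. Its derivatives along $\hat X_1$ and $\hat X_2$ have weights $\pm1$, so they vanish. These three fields are bracket generating, so the structure functions are constant.

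Thus $\mathbf D$ is locally homogeneous and its isotropy contains $h$. The quartic $A$ is nonzero and annihilated by $h$, so it has type D. By Section 2.1, $\mathfrak h$ is the whole symmetry algebra. ∎

Now let $L_1,L_2$ be the two stable line fields on $M$. They are parallel, and Lemma 4.2 applied to both of them verifies the hypothesis of Lemma 5.1.

We identify $\mathfrak h$ by a Stokes argument of the kind used in [2, 21]. Let $\Omega$ be a nonzero constant $6$-form on $\mathcal P$. Since $\mathfrak h$ is unimodular, $\iota_{[\xi,\eta]}\Omega=d(\iota_\xi\iota_\eta\Omega)$ for $\xi,\eta\in\mathfrak h$. The pullback of $\mu$ to $\mathcal P$ is a constant multiple of $\iota_{\hat h}\Omega$, and $\mathcal P$ has a global section. If $\mathfrak h$ were perfect, $\mu$ would therefore be exact on the closed manifold $M$, which is impossible. So the model is $\mathbf{D.6}^1_\infty$.

### 5.2 Completeness

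The ideal $[\mathfrak h,\mathfrak h]=\mathfrak{sl}_2\oplus\mathbb R^2$ is complementary to $\hat h$, so it defines a flat connection on $\mathcal P$. A parallel section over $\widetilde M$ gives a frame $\mathbf X,\mathbf Y,\mathbf H,\mathbf V_1,\mathbf V_2$ of $\widetilde M$ with the brackets of Section 3.1. Deck transformations and lifts of elements of $G$ multiply these fields by constants $\lambda,\lambda^{-1},1,\lambda,\lambda^{-1}$.

Choose $g$ so that $L_1\perp L_2$, and choose $f\in G$ with $\rho_f>2$ everywhere. By connectedness, after replacing $f$ by $f^{-1}$ if necessary, $f$ contracts the directions of weight $-1$ uniformly and $f^{-1}$ contracts those of weight $1$.

By compactness of $M$ there is $\varepsilon>0$ with the following property. If a constant multiple of $\mathbf Y$ has background length at most $1$ at a point, then its integral curve through that point exists on $(-\varepsilon,\varepsilon)$. Pushing $\mathbf Y$ forward by high powers of a lift of $f$ shows that $\mathbf Y$ is complete. The same argument applies to $\mathbf V_2$ and, using $f^{-1}$, to $\mathbf X$ and $\mathbf V_1$.

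These four fields generate $\mathfrak{sl}_2\oplus\mathbb R^2$. By Palais' theorem [23], a finite-dimensional Lie algebra generated by complete vector fields integrates to an action. Hence $\widetilde M\cong S\times\mathbb R^2$. The group $\Gamma=\pi_1M$ and the lifts of $G$ act through (3.1).

### 5.3 The lattice

Let $\Lambda=\Gamma\cap\mathbb R^2$. Some lift of an element of $G$ has $t\neq0$, since otherwise $G$ would preserve a frame of $M$ and be compact. So some $d_t$ with $t\ne0$ preserves the discrete group $\Lambda$, which therefore has rank $0$ or $2$.

Suppose that $\Lambda=0$. Let $\Delta$ be the projection of $\Gamma$ to $S$. Note that $\Gamma$ has cohomological dimension $5$, because $M$ is closed and aspherical.

**Case: $\Delta$ is Zariski dense in $\mathrm{PSL}_2(\mathbb R)$.** By Auslander's theorem [24, Theorem 8.24], the identity component of the closure of $\Delta$ is solvable. It is normalized by $\Delta$, so it is trivial. Thus $\Delta$ is discrete and $\operatorname{cd}\Delta\le3$. The kernel $\Gamma\cap\mathrm{Sol}$ is discrete and meets $\mathbb R^2$ trivially, so it is cyclic. Hence $\operatorname{cd}\Gamma\le4$, a contradiction.

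**Case: $\Delta$ is not Zariski dense.** After passing to a subgroup of finite index, $\Delta$ lies in a conjugate of $\widetilde{\mathrm{SO}}(2)$, or in $Z\times B$. Here $Z$ is the centre of $S$ and $B$ is a connected Borel subgroup.

In the first subcase $\Gamma$ is discrete in a contractible group of dimension $4$, a contradiction. In the second, $B\times\mathrm{Sol}$ acts simply transitively on an open set $O\subset S\times\mathbb R^2$ whose $Z$-translates are disjoint. Indeed, the open orbits correspond to the open orbits of $a_t$ on the line $B\backslash S$. The quotient of $O$ by $\Gamma\cap(B\times\mathrm{Sol})$ embeds in a closed manifold and so has finite volume. But $B\times\mathrm{Sol}$ is not unimodular, so it has no lattice.

Therefore $\Lambda$ is a lattice. The torsion-free group $\Gamma/\Lambda<S\times\mathbb R$ acts properly and cocompactly on $S$, hence freely, and it preserves the Killing metric. So $M$ is a torus bundle over a closed anti-de Sitter manifold, of the kind studied by Ghys [17]. This is type (H).

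## 6 The case of one stable line field

Let $L$ be the unique stable line field. Let $\mathcal B\subset\mathcal E$ consist of the frames whose second vector is positive in $L$. Since $L$ is parallel, $\hat X_1,\dots,\hat X_5,\hat h,\hat e$ restrict to a frame of $\mathcal B$.

**Lemma 6.1.** *The field $\hat e$ annihilates every invariant tensor on $\mathcal B$.*

*Proof.* Apply Lemma 2.1 to $\mathcal B$, whose structure group is the connected Borel subgroup. Suppose that the noncompact stabilizer of $T(u)$ does not contain $\exp\mathbb Re$. Then it is a split torus, whose eigenlines are $L$ and some $L'\neq L$. Along a subsequence, either $f_n$ or $f_n^{-1}$ contracts vectors converging to a nonzero vector of $L'$. This produces a second stable line field, a contradiction. So $\hat eT=0$ almost everywhere, and hence everywhere. ∎

### 6.1 Monge normal form

Let $\mathcal R$ be the algebra of functions on $\mathcal B$ generated by the components of the torsion, the curvature and their covariant derivatives. The $\mathcal R$-span of the frame is a Lie algebra. The elements of this span that annihilate $\mathcal R$ form an $\mathcal R$-submodule and an ideal $\mathcal V$, and $\hat e\in\mathcal V$ by Lemma 6.1. Put
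$$Y_0=-\hat e,\quad Y_1=\hat X_1,\quad Y_2=[Y_1,Y_0],\quad Y_3=[Y_1,Y_2],\quad Y_4=[Y_1,Y_3],\quad Y_5=[Y_2,Y_3].$$
These fields and $\hat h$ form an $\mathcal R$-basis, and $Y_0,Y_2,\dots,Y_5\in\mathcal V$. Under $\operatorname{ad}\hat h$, the fields $Y_0,\dots,Y_5$ have weights $-2,1,-1,0,1,-1$. Since $Y_2=\hat X_2$, we have $[Y_0,Y_2]=0$.

**Proposition 6.2.** *After adding to $Y_1$ a suitable $\mathcal R$-combination of $\hat h$ and $Y_0$, there are $r,s\in\mathcal R$ of weights $2$ and $4$ such that the nonzero brackets among $Y_0,\dots,Y_5$ are the defining ones together with*
$$[Y_0,Y_4]=-Y_5,\qquad[Y_3,Y_4]=-rY_5,\qquad[Y_1,Y_4]=rY_3+(Y_1r)Y_2-sY_0 .\tag{6.1}$$

*Proof.* Write $'$ for $\operatorname{ad}Y_1$. Applying $'$ twice to $[Y_0,Y_2]=0$ gives $[Y_0,Y_3]=0$ and $[Y_0,Y_4]=-Y_5$. The Jacobi identity gives $[Y_0,Y_5]=0$ and $Y_5'=[Y_2,Y_4]$. Applying $'$ to $[Y_0,Y_4]=-Y_5$ then gives $[Y_0,Y_4']=-2Y_5'$. Write
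$$Y_4'=2aY_1+b\hat h+2wY_4+rY_3+cY_2-sY_0+dY_5 .$$
It follows that $Y_5'=aY_2-bY_0+wY_5$.

Applying $'$ repeatedly to $[Y_0,Y_5]=0$ yields
$$[Y_2,Y_5]=0,\qquad[Y_3,Y_5]=0,\qquad[Y_4,Y_5]=aY_5 .$$
Moreover, modulo $Y_0,Y_2,Y_5$,
$$[Y_3,Y_4]=Y_5''-[Y_2,Y_4']\equiv3aY_3 .$$
The Jacobi identity for $Y_2,Y_3,Y_4$ now reads
$$aY_5=[Y_4,[Y_2,Y_3]]=-[Y_5',Y_3]-[Y_2,[Y_3,Y_4]]=-4aY_5,$$
so $a=0$. As $Y_4'\in\mathcal V$, we get $b\hat h\in\mathcal V$. Hence $0=b\,\hat h(b)=2b^2$, and $b=0$.

Replace $Y_1$ by $Y_1+w\hat h$. This preserves the weights, the relation $[Y_0,Y_2]=0$ and the field $Y_5$. So the preceding computation still applies, now with $w=0$. Next replace $Y_1$ by $Y_1+dY_0$. This leaves $Y_2,\dots,Y_5$ unchanged and makes $d=0$. Then $[Y_2,Y_4]=0$ and $[Y_3,Y_4]=-[Y_2,Y_4']=-rY_5$. One more application of $'$ gives $c=Y_1r$. ∎

The fields $Y_0,\dots,Y_5$ span an integrable, $\hat h$-invariant distribution transverse to $\hat h$. Over $\widetilde M$, fix an integral manifold $\mathcal B_1$ of it; this is a principal $\mathbb R$-bundle over $\widetilde M$. On $\mathcal B_1$ the $1$-form dual to $Y_1$ is closed, and it descends to the differential of a submersion $x\colon\widetilde M\to\mathbb R$.

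The level sets of $x$ define a codimension one foliation $\mathcal F$ of $M$. The functions $r$ and $s$ are constant on the leaves. Deck transformations act on $x$ by increasing affine maps, and $r\,dx^2$ and $s\,dx^4$ are well defined on $M$.

For comparison, adjoin a coordinate $\sigma$ to the model $\mathbf D_{r,s}$ and put
$$Y_0=\partial_\sigma,\qquad Y_1=D_x+\sigma\partial_q+(rq+r'p-sy)\partial_\sigma .$$
Computing brackets gives
$$Y_2=-\partial_q,\quad Y_3=\partial_p+2q\partial_z+r\partial_\sigma,\quad Y_4=-\partial_y-r\partial_q+2(\sigma-rp)\partial_z,\quad Y_5=-2\partial_z,$$
and these fields satisfy the relations of Proposition 6.2. The group $N$, extended by $\sigma\mapsto\sigma+v'''$, preserves this frame and is simply transitive on each level set of $x$.

Two frames whose structure functions are the same functions of $x$ are locally equivalent, by the Frobenius theorem. So $M$ has local charts in which $\mathbf D=\mathbf D_{r,s}$ and $\mu$ is a constant multiple of the coordinate volume. The transition maps are compositions of maps (3.2) and elements of $N$. Since $\mathbf D$ is nonflat, $(r,s)\not\equiv(0,0)$.

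### 6.2 The leaves

**Lemma 6.3.** *Let $\Sigma$ be a leaf of $\mathcal F$. Let $\beta$ be a continuous $1$-form on $M$ which, near $\Sigma$, is smooth, closed, nowhere zero and defines $\mathcal F$.*

1. *Continuing a chart along $\Sigma$ gives a homomorphism $\pi_1\Sigma\to N$ and an equivariant diffeomorphism from $\widetilde\Sigma$ onto a slab $\{y\in E\}\subset\mathbb R^4$, where $E$ is an interval.*
2. *The fields $\partial_q$ and $\partial_p+2q\partial_z$ descend to complete fields on $\Sigma$ that preserve the volume $\mu/\beta$.*
3. *If $\beta$ is nowhere zero and defines $\mathcal F$ on all of $M$, then $E=\mathbb R$.*

*Proof.* Holonomy along $\Sigma$ preserves $\beta$ and is affine in $x$, so it is trivial. Hence continuation around loops changes a chart by elements of $N$, and we may assume that $dx=\beta$ along $\Sigma$.

The fields $Y_2,Y_3,Y_5$ commute with $Y_0$, so they descend to $\Sigma$. They have weights $-1,0,-1$, so their background lengths are $O(|\beta|)$, $O(1)$ and $O(|\beta|)$. Thus they are complete. In the chart they preserve the coordinate volume, which proves (2).

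They also generate a simply transitive action on each hyperplane $y=\mathrm{const}$. So every local inverse of the developing map extends over a slab. The images of the maximal such inverses partition $\widetilde\Sigma$ into open sets, and (1) follows.

For (3), project $Y_4$ along a global section of the bundle $\{\beta(X_1)=1\}\subset\mathcal B$. This gives a complete vector field on $M$, tangent to $\mathcal F$, on which $dy=-1$ along $\Sigma$. ∎

Put $\varphi=(r^4+s^2)^{1/8}$. The form $\alpha=\varphi\,dx$ is well defined and continuous on $M$. It is smooth and closed on the nonempty saturated open set $W=\{\alpha\ne0\}$. The function
$$J=-\frac{d}{dx}\Big(\frac1\varphi\Big)$$
is well defined on $W$ and constant on the leaves.

**Proposition 6.4.** *Either $\mathcal F$ is a fibration over the circle, or $W=M$ and $J$ is constant.*

*Proof.* Suppose first that $J$ is locally constant. Then $1/\varphi$ is an affine function of $x$ along any path in $W$. So $\varphi$ cannot tend to zero along a path of finite length, and $W=M$.

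Otherwise the saturated open set $O=\{dJ\neq0\}$ is nonempty. The leaves in $O$ are the components of the level sets of $J|_O$, and $dJ/\alpha$ is constant on each of them. Since $\mu(O)<\infty$, the coarea formula shows that almost every leaf in $O$ has finite volume for $\mu/\alpha$.

Let $\Sigma$ be such a leaf. By Lemma 6.3(2) and Poincaré recurrence:

$(*)$ no linear function of $(y,p,q)$ that involves $p$ or $q$ is invariant under $\pi_1\Sigma$.

Indeed, such a function would grow linearly along one of the two complete volume-preserving flows.

In particular some loop in $\Sigma$ acts by an element $T_{v,c}$ with $v\ne0$. This loop lifts to closed loops in the nearby leaves, which act by the same element. The zeros of $v$ are isolated, so after replacing $\Sigma$ by a nearby leaf of finite volume we may assume that $v(x)\ne0$. Then $E$ is invariant under a nonzero translation, so $\widetilde\Sigma=\mathbb R^4$. Also $y$ is not invariant under $\pi_1\Sigma$.

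Together with $(*)$, this shows that the image of $\pi_1\Sigma$ in $\mathfrak v$ spans a subspace of dimension at least $3$. Such a subspace is not isotropic. So the Malcev closure of the discrete subgroup $\pi_1\Sigma<N$ also contains the centre, and has dimension at least $4$. Thus the aspherical $4$-manifold $\Sigma$ has a fundamental group of cohomological dimension $4$, and it is closed.

The union of the compact leaves with trivial holonomy is therefore nonempty. It is open by Reeb stability. In a codimension one foliation of a closed manifold, a limit of compact leaves is compact (Haefliger [18]; see [3, Theorem 6.1.1]). The holonomy of such a limit leaf is linear in $x$. It is trivial, since otherwise the nearby leaves would accumulate on the limit leaf. So the union is also closed, and $\mathcal F$ is a fibration. ∎

### 6.3 The global form

In both cases of Proposition 6.4, $\mathcal F$ is defined by a closed nowhere zero $1$-form on $M$. So the level sets of $x$ in $\widetilde M$ are connected, and $r,s$ are functions on the interval $I=x(\widetilde M)$. The charts patch to a map $\widetilde M\to I\times\mathbb R^4$, which is a diffeomorphism by Lemma 6.3(3). Put $\Gamma=\pi_1M$ and $\Gamma_0=\Gamma\cap N$. Let $\mathfrak n_0$ be the Lie algebra of the Malcev closure of $\Gamma_0$, and let $\mathfrak v_0$ be its image in $\mathfrak v$.

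**Lemma 6.5.** *The foliation $\mathcal F$ is a fibration in both cases.*

*Proof.* Otherwise $W=M$, $J$ is constant, and the periods of $\alpha$ are dense. Then $r/\varphi^2$ and $s/\varphi^4$ are constant. The translations of $I$ defined by $\alpha$ are affine in $x$ and preserve $r\,dx^2$ and $s\,dx^4$. Through (3.2) they lift to a one-parameter group $\Phi_t$ of symmetries. So $\Gamma$ is a discrete subgroup of $\{\Phi_t\}\ltimes N$ with dense projection to the parameter $t$.

Let $\Phi_t$ act on $\mathfrak v$ by $\exp tB$, and let $\mathfrak v^0$ be the generalized kernel of $B$. Since $B$ is conformally symplectic, its eigenvalues have the form $c\pm a$, $c\pm b$. If $\dim\mathfrak v^0\ge3$, they all vanish. In that case $\Phi_t$ acts trivially on the centre of $N$, so it is a translation in $x$. Then $r$ and $s$ are constant, and nilpotency of $d/dx$ on $\mathfrak v$ forces $r=s=0$. This is excluded, so $\dim\mathfrak v^0\le2$.

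Conjugation by $\gamma\in\Gamma$ preserves $\Gamma_0$, so it has an integral characteristic polynomial on $\mathfrak n_0$. This polynomial is that of $\Phi_{t(\gamma)}$ acting on $\mathfrak v_0$ and on the intersection of $\mathfrak n_0$ with the centre. By density and continuity it is independent of $t$. Hence $\mathfrak v_0\subset\mathfrak v^0$.

The abelian group $\Gamma/\Gamma_0$ therefore acts affinely on $\mathfrak v/\mathfrak v^0$. An element with small nonzero $t$ has a unique fixed point, which is then fixed by the whole group. After conjugation by an element of $N$, the group $\Gamma$ lies in $\{\Phi_t\}\ltimes\{T_{v,c}:v\in\mathfrak v^0\}$. This group is contractible of dimension at most $4$, contradicting $\operatorname{cd}\Gamma=5$. ∎

Thus $\Gamma/\Gamma_0$ is infinite cyclic, generated by some $\gamma$, and $\Gamma_0$ acts properly and cocompactly on each leaf $\mathbb R^4$. So $\mathfrak n_0$ has dimension $4$, and it is the preimage of a hyperplane $\mathfrak v_0=y_0^\perp$ for some nonzero $y_0\in\mathfrak v$.

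The solution $y_0$ has no zeros. To see this, suppose that $y_0(x_0)=0$, and let $k\neq 0$ be a solution with $k=k'=k''=0$ at $x_0$. Then $\omega(k,y_0)=0$, so the maps $T_{tk,0}$ lie in $\exp\mathfrak n_0$. They all fix the point $(x_0,0,0,0,0)$. But $\exp\mathfrak n_0$ acts properly, because $\Gamma_0$ is cocompact in it.

Conjugation by $\gamma$ preserves the lattice $\Gamma_0$. So it acts by $\pm1$ on $[\mathfrak n_0,\mathfrak n_0]$, which is the centre of $N$. It also acts by $\pm1$ on the centre of $\mathfrak n_0$ modulo $[\mathfrak n_0,\mathfrak n_0]$, which is $\mathbb Ry_0$. The first fact says that $\lambda=1$ in (3.2), so $I=\mathbb R$ and $r,s$ are periodic. The second then says that $y_0$, which we take to be positive, has the same period.

Finally, put $\tilde y=y/y_0$ and $d\tilde x=y_0^{-2/3}dx$. Integrating by parts gives
$$(q^2+rp^2+sy^2)\,dx=(\tilde q^2+\tilde r\tilde p^2+\tilde s\tilde y^2)\,d\tilde x+dQ$$
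along prolonged curves, where $Q$ is a quadratic form in $(\tilde y,\tilde p)$ and all coefficients are periodic. Since $\tilde y=1$ solves the Euler–Lagrange equation, $\tilde s=0$. The change of coordinates with $\tilde z=z-Q$ carries the distribution to $\mathbf D_{\tilde r,0}$ and $\exp\mathfrak n_0$ to $N_0$. We rescale by (3.2) to make the period equal to $1$. As $\mathbf D$ is nonflat, $\tilde r\not\equiv0$.

This is type (U), and the proof of Theorem A is complete. ∎

## 7 Distributions whose quartic is not null

We now prove Theorem B. A compact group preserves a smooth density, by averaging. So suppose that $G=\operatorname{Aut}(M,\mathbf D)$ is noncompact.

The quadratic and cubic invariants $I_2,I_3$ of $A$ are sections of $(\Lambda^2\mathbf D^*)^{\otimes4}$ and $(\Lambda^2\mathbf D^*)^{\otimes6}$. They vanish simultaneously exactly where $A$ is null. Hence
$$\nu=(I_2^6+I_3^4)^{5/24}$$
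is a continuous density on $M$ that is invariant under all local automorphisms. It is smooth and positive on the nonempty open set $U$ where $A$ is not null, and $\nu(U)<\infty$. It remains to prove that $U=M$.

**Local homogeneity.** Apply Section 2.2 to $\nu$ on the orientation cover of $U$. The group $G$ acts properly on the resulting bundle $\mathcal E$, since $\mathcal E$ maps equivariantly to the Cartan bundle. By Lemma 2.1, the quartic has a noncompact stabilizer in $\mathrm{SL}_2(\mathbb R)$ almost everywhere. A quartic with this property that is not null has two real double roots. By continuity this holds at every point of $U$.

Pass to the finite cover of $U$ on which the two roots are ordered and oriented. The group $G$ acts on it and on the bundle $\mathcal P$ of Lemma 5.1. By Lemma 2.1 again, every $G$-invariant function on $\mathcal P$ of nonzero weight vanishes. So Lemma 5.1 applies to each component. Its symmetry algebra $\mathfrak h$ is unimodular of dimension $6$. The isotropy algebra has a generator $k$ with eigenvalues $1,1,0,0,-1,-1$ on $\mathfrak h$, so the Killing form takes the value $4$ on $(k,k)$.

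**There is no boundary.** Suppose that $U\ne M$. Choose a smooth path $c\colon[0,1]\to M$ with $c([0,1))\subset U$ and $c(1)\notin U$. Continue the local symmetries along $c$, and let $\mathrm{ev}_t\colon\mathfrak h\to T_{c(t)}M$ be the evaluation map.

By Section 2.1 these symmetries solve a linear differential equation with smooth coefficients on $[0,1]$, so $\mathrm{ev}_t$ is bounded. Since $\nu$ vanishes at $c(1)$, we get $\mathrm{ev}_t^*\nu\to0$ in $\Lambda^5\mathfrak h^*$.

On the other hand, unimodularity gives an equivariant isomorphism $\Lambda^5\mathfrak h^*\cong\mathfrak h$. By local homogeneity it identifies $\mathrm{ev}_t^*\nu$ with a fixed nonzero multiple of $\operatorname{Ad}(g_t)k$, where $g_t$ is a path in the simply connected group of $\mathfrak h$. The Killing form is constant and nonzero on these vectors, so they cannot tend to $0$. This contradiction shows that $U=M$.

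So $\nu$ is a smooth invariant volume density, and Theorem A applies. In the case of one stable line field, $A$ is annihilated by $e$ (Lemma 6.1) and is therefore null. Hence we are in the case of Section 5, and the distribution is finitely covered by one of type (H). ∎
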